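\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\operatorname{sat}^*}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title{\Large\textbf{THE POSETS OF HEIGHT TWO WITH BOUNDED SATURATION NUMBER}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced saturation number $\sat(n,\cP)$ of a finite poset $\cP$ is the minimum size of a family of subsets of $[n]$ that is maximal subject to containing no induced copy of $\cP$. For every $\cP$ this function is either bounded or at least of order $\sqrt n$. Which posets fall on which side has been an open problem since the notion was introduced.

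In this paper we solve this problem for all posets of height at most two. We show that such a poset, if it has more than one point, has bounded saturation number if and only if one of its connected components is a two-element chain and it is not $2C_2$, the disjoint union of two such chains.

The proof removes the Boolean lattice from the problem. We give a condition on an abstract finite poset, split into a lower and an upper part, under which a greedy procedure produces a saturated family of bounded size. We then construct such a poset in every case.
\end{abstract}

\section{Introduction}

All posets in this paper are finite. A \emph{copy} of a poset $\cP$ in a poset $\cQ$ is a subset of $\cQ$ which, with the order inherited from $\cQ$, is isomorphic to $\cP$. Thus copies are always induced. If there is no such copy, then $\cQ$ is \emph{$\cP$-free}. We order families of subsets of $[n]=\{1,\dots,n\}$ by inclusion, and call such a family \emph{$\cP$-saturated} if it is maximal among the $\cP$-free ones. The minimum size of a $\cP$-saturated family is the \emph{induced saturation number} $\sat(n,\cP)$, introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}.

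Saturation numbers cannot grow arbitrarily slowly. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} showed that an unbounded saturation number is at least $\log_2 n$, and Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} raised this to $\min\{2\sqrt n,\,n/2+1\}$. Very recently, Ivan and Jaffe \cite{false} found a poset with saturation number $\Theta(\sqrt n)$, so the size of the gap is now understood up to a constant factor.

Much less is known about which side of the gap a given poset is on. Ferrara et al.\ asked for a description of the posets with unbounded saturation number \cite[Problem 2]{ferrara}, and Keszegh et al.\ asked whether boundedness is even decidable \cite[Question 1]{keszegh}. In \cite{false} the characterisation problem is singled out as one of the two major questions left in the area.

\medskip
Let us recall what is known. We write $C_k$ and $\cA_k$ for the chain and the antichain on $k$ points, $\cP+\cR$ for the disjoint union of two posets with no relations between them, and $k\cP$ for the disjoint union of $k$ copies of $\cP$. The poset $\Lambda_k$ consists of one point above an antichain of size $k$, and $\cV_k$ is its dual.

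A poset has the \emph{unique cover twin property} (UCTP) if, whenever $y$ is the only element covering $x$, the element $y$ also covers something other than $x$. Every poset with at least two points and the UCTP has unbounded saturation number \cite{ferrara}, and so does every linear sum in which such a poset is a summand \cite{gluing}. The UCTP is not necessary, since $2C_2$ does not have it and yet $\sat(n,2C_2)\geq n+2$ \cite{keszegh}.

On the bounded side, the closest earlier results concern unions of chains. It was shown in \cite{keszegh} that $C_2+\cA_1$, $C_2+\cA_2$ and $3C_2$ have bounded saturation number, and further unions of chains were treated by Ji, Patk\'os and Yue \cite{ji}. The sequence $C_2$, $2C_2$, $3C_2$, which is bounded, unbounded and then bounded again, suggests that the general answer could be erratic even for very flat posets.

\medskip
In this paper we give the complete answer for posets of \emph{height at most two}, that is, posets with no chain of three points. These posets correspond to arbitrary bipartite graphs, and they include the antichains, the forks, the poset $\mathcal N$, the butterfly, the crowns and the posets $kC_2$. It turns out that $2C_2$ is the only anomaly.

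\begin{theorem}\label{main}
Let $\cP$ be a poset of height at most two with at least two points. Then $\sat(n,\cP)$ is bounded if and only if $\cP$ has a connected component isomorphic to $C_2$ and $\cP\neq 2C_2$. In all other cases $\sat(n,\cP)\geq 2\sqrt n$ for $n\geq12$.
\end{theorem}

In other words, in height two the UCTP characterises unbounded saturation with exactly one exception, and boundedness can be read off from the Hasse diagram. This answers both of the above questions for this class. For posets of arbitrary height they remain open.

The `only if' part of Theorem~\ref{main} follows from the results quoted above. Our task is to build a bounded saturated family for $\cP=C_2+\cR$, where $\cR\neq C_2$ is an arbitrary poset of height at most two. As in \cite{ferrara,keszegh,freschi}, we look for a saturated family whose members do not split a large block of the ground set. The main observation is that we need not arrange by hand that every set $X$ splitting the block creates a copy of $\cP$. It is enough for $X$ to be incomparable to some copy of $\cR$. We can then greedily insert a set that is comparable to $X$ and otherwise indistinguishable from it, and these two sets supply the missing $C_2$. What remains is a question about abstract posets, which we answer with three explicit constructions.

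The paper is organised as follows. In Section~2 we define the abstract objects that we need, called templates, and prove that a template yields a bounded saturated family. In Section~3 we construct templates, and in Section~4 we deduce Theorem~\ref{main}.

\section{Preliminaries}

A \emph{split poset} is a poset $\cQ$ together with a partition $\cQ=I\cup U$ into a down-set $I$ and an up-set $U$. A \emph{gap} of $\cQ$ is a pair $(J,K)$, where $J\subseteq I$ is a down-set, $K\subseteq U$ is an up-set, and every element of $J$ is below every element of $K$. Either of $J$ and $K$ may be empty. We write $\cQ[J,K]$ for the poset obtained from $\cQ$ by adding a new point $*$ which is above the elements of $J$, below the elements of $K$, and incomparable to all the others.

Let $\cR$ be a poset, possibly empty. We call a gap $(J,K)$ \emph{good} for $\cR$ if at least one of the following holds:
\begin{itemize}
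\item[(G1)] $\cQ\setminus(J\cup K)$ contains a copy of $\cR$;
\item[(G2)] $\cQ[J,K]$ contains a copy of $C_2+\cR$.
\end{itemize}
A \emph{template} for $\cR$ is a $(C_2+\cR)$-free split poset all of whose gaps are good for $\cR$.

These definitions are symmetric under duality: reversing the order of a template for $\cR$ and exchanging $I$ and $U$ gives a template for the dual of $\cR$.

Greedy procedures have been used to build saturated families in \cite{keszegh,bastide}. The one in the next lemma goes upwards through one part of the power set and downwards through the other.

\begin{lemma}\label{greedy}
If $\cR$ has a template $\cQ$, then $\sat(n,C_2+\cR)\leq 2^{|\cQ|+1}$ for all $n$.
\end{lemma}

\begin{proof}
Let $\cP=C_2+\cR$. The bound is trivial for $n\leq|\cQ|+1$, so we assume that $n\geq|\cQ|+2$. We identify the points of $\cQ$ with elements of $[n]$ and put $B=[n]\setminus\cQ$.

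We call a set $X\subseteq[n]$ \emph{low} if $X\cap B=\emptyset$, \emph{high} if $B\subseteq X$, and \emph{mixed} otherwise. The \emph{trace} of $X$ is $X\cap\cQ$. If $X$ is mixed with trace $T$, then a low or high set is contained in $X$ exactly when it is low and its trace is contained in $T$. It contains $X$ exactly when it is high and its trace contains $T$. In particular, all mixed sets with the same trace have the same relations to the low and high sets.

For $q\in\cQ$ let ${\downarrow}q=\{q'\in\cQ:q'\leq q\}$, and define
$$\cG=\{{\downarrow}q:q\in I\}\cup\{{\downarrow}q\cup B:q\in U\}.$$
Since $U$ is an up-set, $\cG$ is a copy of $\cQ$, and so it is $\cP$-free. The traces of the low sets of $\cG$ are subsets of $I$, while the traces of its high sets meet $U$.

For a mixed set $X$ with trace $T$, the pair
$$J=\{q\in I:{\downarrow}q\subseteq T\},\qquad K=\{q\in U:T\subseteq{\downarrow}q\}$$
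is a gap, and $\cG\cup\{X\}$ is a copy of $\cQ[J,K]$. As this gap is good, we have the following.
\begin{equation}\label{key}
\text{Either $\cG\cup\{X\}$ contains $\cP$, or $X$ is incomparable to every set of some copy of $\cR$ in $\cG$.}
\end{equation}

We now enlarge $\cG$ by going through the subsets $T$ of $\cQ$ one at a time. We first take those that meet $U$, in non-decreasing order of size, and for these we set $M_T=T$. We then take the subsets of $I$, in non-increasing order of size, and for these we set $M_T=T\cup B$. At step $T$, let $\cF$ be the current family, which consists of low and high sets, and let $X$ be any mixed set with trace $T$. If $\cF\cup\{X\}$ contains $\cP$, we do nothing. Otherwise, we add $M_T$ to $\cF$.

We claim that at step $T$ the set $M_T$ is not in $\cF$, and that it has the same relation as $X$ to every member of $\cF$.

Suppose first that $T$ meets $U$, so that $M_T=T$. The claim can only fail if a low member of $\cF$ contains $T$. No low member of $\cG$ does, as these are subsets of $I$. No set added earlier does either, as these sets are different from $T$ and no larger than it.

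Suppose now that $T\subseteq I$, so that $M_T=T\cup B$. The claim can only fail if the trace of a high member of $\cF$ is contained in $T$. The traces of the high members of $\cG$ meet $U$, and the traces of the high sets added earlier are different from $T$ and no smaller than it. This proves the claim.

It follows that, whenever we add $M_T$, the new family is isomorphic to $\cF\cup\{X\}$, and hence is still $\cP$-free. Moreover, in this case (\ref{key}) gives a copy of $\cR$ in $\cG$ that is incomparable to $X$, and therefore to $M_T$. Since $X$ and $M_T$ are distinct and comparable, together with this copy of $\cR$ they form a copy of $\cP$.

Thus, from step $T$ onwards, adding any mixed set with trace $T$ creates a copy of $\cP$. Once all the steps are complete, we extend our family arbitrarily to a $\cP$-saturated one. This family contains no mixed set, and so it has at most $2^{|\cQ|+1}$ members.
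\end{proof}

Our second lemma deals with isolated points.

\begin{lemma}\label{isolated}
Suppose that $\cR$ has no isolated points and has a template. Then $\cR+\cA_j$ has a template for every $j\geq0$.
\end{lemma}

\begin{proof}
Let $\cQ$ be a template for $\cR$. Form $\cQ'$ by adding $2j$ isolated points, $j$ of them to $I$ and $j$ of them to $U$. Since $C_2+\cR$ has no isolated points, any copy of it in $\cQ'$ would lie in $\cQ$. Hence $\cQ'$ is $(C_2+\cR+\cA_j)$-free.

Let $(J,K)$ be a gap of $\cQ'$. The new points are pairwise incomparable, so $J$ and $K$ cannot both contain one. Therefore at least $j$ new points lie outside $J\cup K$. The gap $(J\cap\cQ,K\cap\cQ)$ of $\cQ$ is good for $\cR$, and adding these $j$ points to the copy given by (G1) or (G2) shows that $(J,K)$ is good for $\cR+\cA_j$.
\end{proof}

\section{The templates}

We begin with the case in which $\cR$ is $C_2$ together with some isolated points. Lemma~\ref{isolated} is of no help here, because $C_2$ itself has no template, as $\sat(n,2C_2)$ is unbounded.

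\begin{lemma}\label{edge}
For every $j\geq1$, the poset $C_2+\cA_j$ has a template.
\end{lemma}

\begin{proof}
Let $\cQ=\cV_{2j}+\Lambda_{2j}$. Let $r$ be the least element of the first component and $t$ the greatest element of the second, and call all the other points \emph{tips}. We put $r$ in $I$ and $t$ in $U$. In each component we put $j$ tips in $I$ and $j$ tips in $U$.

Every comparable pair contains $r$ or $t$, so every copy of $2C_2$ contains both. As every point is comparable to $r$ or to $t$, the poset $\cQ$ is $(2C_2+\cA_j)$-free.

Let $(J,K)$ be a gap. Since $r$ is not below $t$, we have $r\notin J$ or $t\notin K$, and by duality we may assume that $r\notin J$. Then $r$ and any tip in $I$ above it form a copy of $C_2$ outside $J\cup K$. The tips of the second component are pairwise incomparable, so $J$ and $K$ cannot both contain one. Hence at least $j$ of them lie outside $J\cup K$, and (G1) holds.
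\end{proof}

Next we consider the posets $\Lambda_k$. This is the only construction that needs (G2), and the only one in which the template has height greater than two.

\begin{lemma}\label{star}
For every $k\geq2$, the posets $\Lambda_k$ and $\cV_k$ have templates.
\end{lemma}

\begin{proof}
By duality, it is enough to consider $\Lambda_k$. Let $S$, $W$ and $Y$ be disjoint sets of size $k-1$, and let $r,z,a,u,v,t$ be six further points. We set
$$I=S\cup\{r,z\},\qquad U=W\cup Y\cup\{a,u,v,t\}.$$
We define the order by listing, for each point $q$, the set $D(q)$ of points strictly below it. The points of $S\cup W\cup\{r\}$ are minimal, and
\begin{align*}
D(z)&=S\cup\{r\}, & D(y)&=W\cup\{r\}\quad\text{for all }y\in Y,\\
D(a)&=S\cup W, & D(u)&=S\cup W\cup\{a\},\\
D(v)&=S\cup W\cup\{a,u\}, & D(t)&=S\cup W\cup Y\cup\{r,a\}.
\end{align*}
The Hasse diagram is shown below. Each of $S$, $W$ and $Y$ is drawn as a single point, and the points of $I$ are the filled ones.

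\begin{center}
\begin{tikzpicture}[lo/.style={circle,fill,inner sep=1.8pt},hi/.style={circle,draw,inner sep=1.8pt}]
\node[lo,label=below:$r$] (r) at (0,0) {};
\node[hi,label=below:$W$] (w) at (2,0) {};
\node[lo,label=below:$S$] (s) at (4,0) {};
\node[hi,label=left:$Y$] (y) at (0,1.2) {};
\node[lo,label=above:$z$] (z) at (2,1.2) {};
\node[hi,label=right:$a$] (a) at (4,1.2) {};
\node[hi,label=above:$t$] (t) at (2,2.5) {};
\node[hi,label=right:$u$] (u) at (4.8,2.1) {};
\node[hi,label=right:$v$] (v) at (4.8,3) {};
\draw (r)--(z)--(s)--(a)--(w)--(y)--(r);
\draw (y)--(t)--(a)--(u)--(v);
\end{tikzpicture}
\end{center}

We first check that $\cQ$ is $(C_2+\Lambda_k)$-free. Suppose that there is a copy, and let $p$ and $q$ be the top points of its $C_2$ and its $\Lambda_k$ respectively. Then $D(p)\setminus D(q)$ is non-empty, and $D(q)\setminus D(p)$ contains an antichain of size $k$. The pairs of points for which neither of the two sets contains the other are exactly the following, where $y\in Y$.
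\begin{itemize}
\item $z$ and $y$. The two differences are $S$ and $W$.
\item $z$ and one of $a,u,v$. The differences are $\{r\}$ and a subset of $W\cup\{a,u\}$.
\item $y$ and one of $a,u,v$. The differences are $\{r\}$ and a subset of $S\cup\{a,u\}$.
\item $t$ and $v$. The differences are $Y\cup\{r\}$ and $\{u\}$.
\end{itemize}
The point $r$ is below all of $Y$, and the chain $a<u$ is above all of $S\cup W$. So every antichain in one of these differences has size at most $k-1$, a contradiction.

Now let $(J,K)$ be a gap. There are four cases, according to how $J$ meets $S\cup\{r\}$.

\medskip
\noindent\textbf{Case 1.} $J$ is disjoint from $S\cup\{r\}$.

Then $z\notin J$, and $z$ together with $S\cup\{r\}$ gives (G1).

\medskip
\noindent\textbf{Case 2.} $r\in J$, and some $s\in S$ is not in $J$.

Since $a$ is not above $r$, we have $a\notin K$, and hence $W\cap K=\emptyset$. So $a$ together with $W\cup\{s\}$ gives (G1).

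\medskip
\noindent\textbf{Case 3.} $r\notin J$, and $J$ meets $S$.

Pick $y\in Y$. It is above no point of $S$, so $y\notin K$, and hence $W\cap K=\emptyset$. So $y$ together with $W\cup\{r\}$ gives (G1).

\medskip
\noindent\textbf{Case 4.} $S\cup\{r\}\subseteq J$.

The only point of $U$ above all of $S\cup\{r\}$ is $t$, so $K\subseteq\{t\}$. If $K$ is empty, then $t$ together with $Y\cup\{a\}$ gives (G1). If $K=\{t\}$, then $t$ together with $Y\cup\{*\}$ is a copy of $\Lambda_k$ in $\cQ[J,K]$. All of its points are incomparable to both $u$ and $v$, and so (G2) holds.
\end{proof}

We now come to the main case.

\begin{proposition}\label{general}
Let $\cR$ be a poset of height two with no isolated points, at least two minimal elements and at least two maximal elements. Then $\cR$ has a template.
\end{proposition}

\begin{proof}
Let $p=|\cR|$, and let $m\geq2$ be the number of minimal elements of $\cR$.

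One feature of $\cR$ needs special treatment. We say that $\cR$ has an \emph{umbrella} if it has a maximal element that is above all the minimal elements, and some minimal element is below this maximal element only. In that case we call the maximal element the \emph{apex}, and the minimal elements that are below the apex only the \emph{leaves}. The other minimal elements are called \emph{inner}, and we write $m'$ for their number. There is a maximal element other than the apex, and every such element is above at least one inner element and above no leaf. In particular, $m'\geq1$. We say that $\cR$ has an \emph{inverted umbrella} if its dual has an umbrella.

\medskip
\noindent\textbf{The construction.} Let $N$ be the union of two disjoint sets $N_0$ and $N_1$, each of size $2p$. For every $i\in N$ we take points $x_i\in I$ and $y_i\in U$, with
$$x_i<y_j\quad\text{if and only if}\quad i\neq j.$$
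The remaining points of $I$ are called \emph{caps}. Each cap is above some of the $x_i$, and is comparable to nothing else.
\begin{itemize}
\item If $\cR$ has no umbrella, then for every $M\subseteq N$ with $|M|\leq m-1$ we take $p$ caps that are above exactly the $x_i$ with $i\in N\setminus M$.
\item If $\cR$ has an umbrella, then for every $M\subseteq N_0$ with $|M|\leq m'-1$ we take $p$ \emph{ordinary} caps that are above exactly the $x_i$ with $i\in N_0\setminus M$. We also take $p$ \emph{full} caps, which are above all the $x_i$.
\end{itemize}
The remaining points of $U$ are called \emph{cups}. Each cup is below some of the $y_i$, and is comparable to nothing else. The cups are defined by the dual rule, according to whether or not $\cR$ has an inverted umbrella, and with the same sets $N_0$ and $N_1$. In particular, if $\cR$ has an inverted umbrella and $i\in N_1$, then the only cups below $y_i$ are the $p$ full cups, and these are below all the $y_j$.

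The resulting split poset $\cQ$ has height two. Its minimal elements are the $x_i$ and the cups, and its maximal elements are the $y_i$ and the caps. Applying the construction to the dual of $\cR$ gives the dual of $\cQ$, so we may argue by duality.

\begin{claim}
The poset $\cQ$ is $(C_2+\cR)$-free.
\end{claim}

\begin{proof}
Suppose that $e<f$, and that $\cR'$ is a copy of $\cR$ whose points are all incomparable to both $e$ and $f$. As $\cR$ has no isolated points, the minimal and maximal elements of $\cR'$ are respectively minimal and maximal in $\cQ$.

No cup is below a cap, so $e$ is one of the $x_i$ or $f$ is one of the $y_i$. By duality, we may assume that $e=x_i$. Then the only point of the form $y_j$ that can belong to $\cR'$ is $y_i$. Every cup in $\cR'$ is below some point of $\cR'$, and that point can only be $y_i$. Also, $y_i$ is above every $x_j$ in $\cR'$. We therefore have the following two facts.
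\begin{itemize}
\item[(a)] If $y_i\in\cR'$, then $y_i$ is above all the minimal elements of $\cR'$.
\item[(b)] If $\cR'$ contains a cup, then $\cR'$ has an umbrella with apex $y_i$, and the cup is a leaf.
\end{itemize}

Suppose first that $\cR$ has no umbrella. By (b), all $m$ minimal elements of $\cR'$ are of the form $x_j$, and $f$ is above none of them. However, a cap fails to be above at most $m-1$ of the $x_j$, and a point $y_l$ fails to be above exactly one of them. Since $m\geq2$, this is a contradiction.

Suppose now that $\cR$ has an umbrella. A maximal element of $\cR'$ other than the apex cannot be $y_i$, by (a). It cannot be a full cap either, since it is incomparable to $x_i$. So it is an ordinary cap. It follows that all $m'$ inner elements of $\cR'$ are of the form $x_j$ with $j\in N_0$.

The point $f$ is above none of these, while a cap fails to be above at most $m'-1$ of the $x_j$ with $j\in N_0$. Hence $f=y_j$ for some $j$, we have $m'=1$, and the only inner element of $\cR'$ is $x_j$. The leaves of $\cR'$ are not below $y_j$ and are different from $x_j$, so they are cups. By (b), they are below $y_i$.

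Since $m'=1$, every ordinary cap is above all the $x_l$ with $l\in N_0$. There is an ordinary cap in $\cR'$, and it is not above $x_i$. Therefore $i\in N_1$.

Finally, since $m'=1$, the inner element is below all the maximal elements of $\cR'$, and every maximal element other than the apex is above it only. Thus $\cR$ has an inverted umbrella. As $i\in N_1$, every cup below $y_i$ is full, and so it is also below $y_j=f$. Hence the leaves of $\cR'$ are comparable to $f$, a contradiction.
\end{proof}

\begin{claim}
Every gap $(J,K)$ of $\cQ$ satisfies (G1).
\end{claim}

\begin{proof}
We call one of the sets $N_0,N_1$ \emph{low-free} if it contains at least $p$ indices $i$ with $x_i\notin J$. We call it \emph{high-free} if it contains at least $p$ indices $i$ with $y_i\notin K$. Since $x_i$ is not below $y_i$, we cannot have both $x_i\in J$ and $y_i\in K$. So each of $N_0$ and $N_1$ is low-free or high-free.

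We first describe two situations in which $I\setminus J$ contains a copy of $\cR$. In both we use the fact that a cap which is above a point outside $J$ is itself outside $J$.

\begin{itemize}
\item[(i)] \emph{$\cR$ has no umbrella, and at least one of $N_0,N_1$ is low-free.} Send the minimal elements of $\cR$ to distinct points $x_i\notin J$. Each maximal element of $\cR$ is above at least one minimal element, so it fails to be above at most $m-1$ of them. We can therefore send the maximal elements to distinct caps with the required relations.

\item[(ii)] \emph{$\cR$ has an umbrella, and both $N_0$ and $N_1$ are low-free.} Send the inner elements to distinct points $x_i\notin J$ with $i\in N_0$, the leaves to distinct points $x_i\notin J$ with $i\in N_1$, and the apex to a full cap. Each of the other maximal elements is above no leaf and fails to be above at most $m'-1$ inner elements. We can therefore send them to distinct ordinary caps with the required relations.
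\end{itemize}

In the duals of these two situations, $U\setminus K$ contains a copy of $\cR$. So we are done if $N_0$ and $N_1$ are both low-free or both high-free. Otherwise, one of them is low-free and the other is high-free. By (i) and its dual, we may then assume that $\cR$ has both an umbrella and an inverted umbrella. By duality, we may also assume that $N_0$ is low-free and $N_1$ is high-free.

Choose $i\in N_1$ with $y_i\notin K$, and send the apex to $y_i$. Send the inner elements and the other maximal elements to the same points as in (ii). Finally, send the leaves to distinct full cups. These are not in $K$, because they are below $y_i$. The point $y_i$ is above the chosen cups and above all the $x_j$ with $j\in N_0$, and no cup is below a cap. We have therefore found a copy of $\cR$ outside $J\cup K$.
\end{proof}

The two claims together show that $\cQ$ is a template for $\cR$.
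\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that no component of $\cP$ is isomorphic to $C_2$, and let $y$ be the only element covering some $x$. Since $\cP$ has height at most two, $x$ is minimal, $y$ is maximal, and $y$ is the only element comparable to $x$. As $\{x,y\}$ is not a component, $y$ covers some other element. Thus $\cP$ has the UCTP, and so $\sat(n,\cP)$ is unbounded by \cite{ferrara}. If $\cP=2C_2$, then $\sat(n,\cP)$ is unbounded by \cite{keszegh}. In both cases \cite{freschi} gives $\sat(n,\cP)\geq\min\{2\sqrt n,\,n/2+1\}$, and this minimum equals $2\sqrt n$ for $n\geq12$.

Now suppose that $\cP\neq2C_2$ has a component isomorphic to $C_2$. We write $\cP=C_2+\cR+\cA_j$, where $j\geq0$ and $\cR$ has no isolated points. By Lemma~\ref{greedy}, it is enough to find a template for $\cR+\cA_j$.

If $\cR=C_2$, then $j\geq1$, and Lemma~\ref{edge} provides one. In every other case, by Lemma~\ref{isolated}, it is enough to find a template for $\cR$. If $\cR$ is empty, then the empty poset is a template, as its only gap trivially satisfies (G1). If $\cR\neq C_2$ has exactly one maximal element or exactly one minimal element, then it is $\Lambda_k$ or $\cV_k$ for some $k\geq2$, and Lemma~\ref{star} applies. Otherwise, $\cR$ has at least two minimal and at least two maximal elements, and Proposition~\ref{general} applies.
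\end{proof}

\section{Concluding remarks}

We have made no attempt to optimise the bounds. The template in Proposition~\ref{general} has size exponential in $|\cP|$, so the resulting bound on $\sat(n,\cP)$ is doubly exponential. It would be interesting to know whether a single exponential is enough for all posets of height two with bounded saturation number.

Lemmas~\ref{greedy} and~\ref{isolated} make no assumption on the height of $\cR$. The height is used only in the construction of the templates. For a taller $\cR$, the comparable pairs in the middle of one copy of $\cR$ must also be prevented from being incomparable to another copy, and our constructions do not achieve this. Nevertheless, we expect the answer to be the same.

\begin{conjecture}
Every finite poset $\cR\neq C_2$ has a template. In particular, $2C_2$ is the only poset with unbounded saturation number that has $C_2$ as a connected component.
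\end{conjecture}

\end{document}
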